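\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\nc}{\newcommand}
\nc{\CC}{\mathbb C}\nc{\ZZ}{\mathbb Z}\nc{\kk}{\mathbf k}
\nc{\bA}{\mathbf A}\nc{\bU}{\mathbf U}\nc{\bE}{\mathbf E}
\nc{\bg}{\bar{\mathfrak g}}\nc{\bh}{\bar{\mathfrak h}}\nc{\HH}{\mathfrak h}
\nc{\T}{\mathfrak t}\nc{\wT}{\widetilde{\mathfrak t}}
\nc{\wN}{\widetilde{\mathfrak n}}\nc{\wB}{\widetilde{\mathfrak b}}
\nc{\A}{\mathfrak a}\nc{\pp}{\mathfrak p}\nc{\wU}{\widetilde U}
\nc{\sD}{\mathsf D}\nc{\sK}{\mathsf K}\nc{\sd}{\mathsf d}
\nc{\cJ}{\mathcal J}\nc{\cB}{\mathcal B}\nc{\cP}{\mathcal P}\nc{\cR}{\mathcal R}
\nc{\al}{\alpha}\nc{\g}{\gamma}\nc{\hot}{\mathbin{\widehat\otimes}}
\nc{\val}{\operatorname{val}}\nc{\Sym}{\operatorname{Sym}}\nc{\ad}{\operatorname{ad}}

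\begin{document}

\title{Quantization of toroidal extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We quantize the toroidal extended affine Lie algebras of nullity two, Hamiltonian vector fields included, for every simple Lie algebra of rank at least two. The quantization of their Manin triples was proposed by Enriquez in 1999. Our algebra is a $\CC[[\hbar]]$-lattice in the tensor product of the quantum toroidal algebra with an elliptic Hall algebra, whose parameters are chosen to cancel a cubic invariant of the affine Cartan matrix. We prove PBW and duality theorems for it. We also show that the center of the positive toroidal algebra lifts to elements which are central modulo $\hbar^2$, and which become the Hamiltonian vector fields after division by $\hbar^2$.
\end{abstract}

\maketitle

\section{Outline of results}

\subsection{Toroidal Manin triples}\label{s:manin}

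Let $\bg$ be a complex simple Lie algebra of rank $n\geq2$, with Cartan subalgebra $\bh$. We normalize its invariant form so that short roots have square length $2$. For $\g=(k,l)$ and $\g'=(k',l')$ in $\ZZ^2$, write $\g\wedge\g'=kl'-k'l$. Fix $\kappa,\nu\in\CC$ and consider
$$
\wT=\bigoplus_{\g}\bg\,t^\g\oplus\bigoplus_{\g\neq0}(\CC K_\g\oplus\CC D_\g)\oplus\bigoplus_{s=1,2}(\CC c_s\oplus\CC\partial_s).
$$
Put $w=\g\wedge\g'$, $c_\g=kc_1+lc_2$ and $K_0=D_0=0$. The bracket of $\wT$ is
\begin{align*}
[xt^\g,yt^{\g'}]&=[x,y]t^{\g+\g'}+(x,y)(wK_{\g+\g'}+\delta_{\g,-\g'}c_\g),\\
[D_\g,xt^{\g'}]&=w\,xt^{\g+\g'},\qquad [D_\g,K_{\g'}]=wK_{\g+\g'}+\delta_{\g,-\g'}c_\g,\\
[D_\g,D_{\g'}]&=wD_{\g+\g'}+(\kappa w+\nu w^3)K_{\g+\g'}.
\end{align*}
The $\partial_s$ are the degree derivations, and the remaining brackets vanish. There is a nondegenerate invariant form, whose nonzero values are
$$
(xt^\g,yt^{-\g})=(x,y),\qquad (D_\g,K_{-\g})=(\partial_s,c_s)=1 .
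$$

This is the toroidal extended affine Lie algebra of nullity two (\cite{Bi,Nh}); the algebra considered in \cite{En} has $\kappa=\nu=0$. The $xt^\g$, $K_\g$ and $c_s$ span the toroidal algebra $\T$ of \cite{MRY}, on which the form is degenerate. The $D_\g$ are the Hamiltonian vector fields of the torus. We put $\HH=\bh\oplus\bigoplus_s(\CC c_s\oplus\CC\partial_s)$.

Let $\al_i$, $i\in I=\{0,\dots,n\}$, be the simple roots of the affinization of $\bg$ in the variable $t^{(1,0)}$. Let $d_{ij}=(\al_i,\al_j)$, and let $\delta=\sum\delta_i\al_i$ be the null root, so that $\delta_0=1$. The height of $\al$ is denoted $|\al|$. The algebra $\wT$ is graded by the affine root lattice (the \emph{degree}) and by the second coordinate $l$ (the \emph{loop degree}). For instance, $K_{k,l}$ and $D_{k,l}$ have bidegree $(k\delta,l)$. We write $X[\al]$ and $X[\al,l]$ for homogeneous components.

Let $\wN_+$ be the part of $\wT$ of positive degree, let $\T_+=\T\cap\wN_+$, and let $Z_+$ be the span of the $K_{k,l}$ with $k>0$. Let $\theta$ be the anti-involution of $\wT$ which extends the Chevalley anti-involution of $\bg$, inverts $t$, fixes $\HH$, and sends $K_\g,D_\g$ to $-K_{-\g},-D_{-\g}$. Put $B(x,y)=(x,\theta y)$. The algebra $\T_+$ is generated by the elements $e_i[m]=e_it^{(0,m)}$, normalized by $B(e_i[m],e_i[m])=1$. The subalgebras
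$$
\wB_+=\HH\oplus\bigoplus_{l<0}\wT[0,l]\oplus\wN_+,\qquad \wB_-=\theta(\wB_+)
$$
form a Manin triple in $\wT\oplus\HH$. Thus $\wB_\pm$ and $\wT$ are Lie bialgebras, with cobrackets given by infinite sums. The cobracket of $\wB_+$ is the transpose of its bracket for the form $B$, doubled on $\HH$.

Put $R=\CC[[\hbar]]$ and $\kk=\CC((\hbar))$. A \emph{quantization} of one of these Lie bialgebras $\mathfrak l$ is a bigraded $R$-algebra $H$, torsion-free and $\hbar$-adically separated, with a coassociative and counital algebra morphism $\Delta:H\to H\hot H$. We require that $H/\hbar H$ be $U\mathfrak l$ with its usual coproduct, and that $(\Delta-\Delta^{op})/\hbar$ reduce to the cobracket. As for the Drinfeld coproduct, $\hot$ allows series in which the loop degree of the first factor tends to $+\infty$. It also allows power series in $\hbar$ with coefficients in $S(\HH)^{\otimes2}$.

\begin{thm}\label{thm:main}
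For all $\kappa,\nu$, the Lie bialgebras $\wB_\pm$ and $\wT$ have quantizations $U_\hbar\wB_\pm\subset U_\hbar\wT$. The algebra $U_\hbar\wT$ is the Drinfeld double of $U_\hbar\wB_+$, with the two copies of $\HH$ identified.
\end{thm}

The quantization of toroidal Manin triples is the problem which closes \cite{En}. There, all the $K_{0,l}$ are put in one half and all the $D_{0,l}$ in the other. We split the Cartan part by the sign of $l$, as \cite{En} does for current algebras. This changes the classical $r$-matrix by a Cartan term and does not affect $\wT$ or $\wN_+$. We do not treat the other splitting, nor the case $\bg=\mathfrak{sl}_2$.

\subsection{The construction}\label{s:constr}

Since $\sum_jd_{ij}\delta_j=0$ and $2|d_{ij}|\leq\max(d_{ii},d_{jj})$ for $i\ne j$, we have
$$
C:=\frac1{24}\sum_{i,j\in I}\delta_i\delta_jd_{ij}^3=\frac1{24}\sum_{i<j}\delta_i\delta_j|d_{ij}|(d_{ii}^2+d_{jj}^2-2d_{ij}^2)>0 .
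$$
Fix $\beta_1,\beta_2\in\CC$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the roots of $x^3+\sigma_2x-\sigma_3$, where $\sigma_2,\sigma_3\in R$ satisfy
$$
\sigma_2=12C^{-1}\beta_2\hbar^2+O(\hbar^3),\qquad \sigma_3=-C\hbar^3+\beta_1\hbar^5+O(\hbar^6).
$$
As $R$ has infinite transcendence degree, we may choose the higher terms so that $e^{\epsilon_1}$ and $e^{\epsilon_2}$ are algebraically independent over $\CC$.

Add a new index $*$ to $I$. Put $q=e^{\hbar/2}$, $\zeta_{i*}=\zeta_{*i}=1$ and
$$
\zeta_{ij}(z,w)=\frac{q^{d_{ij}/2}z-q^{-d_{ij}/2}w}{z-w},\qquad
\zeta_{**}(z,w)=\prod_{a=1}^3\frac{e^{\epsilon_a/2}z-e^{-\epsilon_a/2}w}{z-w}.
$$
Consider rational functions over $\kk$ in variables colored by $I\sqcup\{*\}$, symmetric in the variables of each color. Their Feigin--Odesskii product (\cite{FO}) is the sum over shuffles of $f(z)g(w)\prod_{a,b}\zeta(z_a,w_b)$, each $\zeta$ being indexed by the colors of its arguments. Let $e_i[m]$ be the function $z^m$ of one variable of color $i$, and give $e_*[m]$ the bidegree $(\delta,m)$.

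Let $\bU$, $\bE$ be the $\kk$-algebras generated by the $e_i[m]$ with $i\in I$, resp.\ $i=*$. Together they generate $\bA=\bU\otimes\bE$. The algebra $\bU$ is the shuffle form of the positive half of the quantum toroidal algebra of \cite{GKV}, and $\bE$ is the positive half of the elliptic Hall algebra. Let $U\subset\bU$ be the $R$-algebra generated by the $e_i[m]$, $i\in I$. By \cite[sects.\ 1.2, 1.3]{En}, the Drinfeld relations hold in $U$ (each involves a rank two subdiagram, of finite type), and their classical limits present $\T_+$. So there is a surjection
$$
\iota:U\T_+\to U/\hbar U .
$$

For $l\ne0$, let $p^{(i)}_l$ be multiplication by the $l$th power sum of the variables of color $i$. It is a derivation of $\bA$. For $i,j\in I$ put
$$
b_{ij}(l)=\frac{q^{ld_{ij}}-q^{-ld_{ij}}}{\hbar l},\qquad b_{**}(l)=\sum_a\frac{e^{l\epsilon_a}-e^{-l\epsilon_a}}{\hbar l},\qquad b_{i*}=b_{*i}=0 .
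$$
Let $r_l=\sum_{i,j\in I\sqcup\{*\}}b_{ij}(l)\,p^{(i)}_l\otimes p^{(j)}_{-l}$, and let $r_0$ act on $\bA[\al]\otimes\bA[\beta]$ as $(\al,\beta)$. The operator $\cR=\exp\hbar(\frac12r_0+\sum_{l>0}r_l)$ is multiplication by $\prod\zeta(w_b,z_a)/\zeta(z_a,w_b)$, expanded for $z\ll w$.

We use the standard braided bialgebra structure and pairing of $\bA$ (\cite[sect.\ 3]{En}, \cite{Ne1,Ne2}). The coproduct is
\begin{equation}\label{coprod}
\Delta f=\sum f(z,w)\Big/\prod_{a,b}\zeta(z_a,w_b)\in\bA\hot\bA,
\end{equation}
summed over the splittings of the variables and expanded for $z\ll w$. It is multiplicative for the rule $(1\otimes y)(x\otimes1)=\cR(x\otimes y)$. The pairing is
\begin{equation}\label{pairing}
\langle f,e_{i_1}[m_1]\cdots e_{i_s}[m_s]\rangle=\eta_{i_1}\cdots\eta_{i_s}\,[z_1^{m_1}\cdots z_s^{m_s}]\,\frac{f}{\prod_{a<b}\zeta_{i_ai_b}(z_a,z_b)},
\end{equation}
expanded for $z_1\ll\dots\ll z_s$. Here $\eta_i=\hbar^{-1}$ for $i\in I$, and $\eta_*$ is chosen below. The pairing is symmetric, and $\langle x,yz\rangle=\langle\Delta x,y\otimes z\rangle$. Each $p^{(i)}_l$ is a coderivation, adjoint to $p^{(i)}_{-l}$.

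\begin{prop}\label{prop:D}
There are elements $\sD[m]\in\bU[\delta,m]$, $m\in\ZZ$, such that:

a) $\hbar^2\sD[m]\in U$, and its class modulo $\hbar U$ is nonzero and proportional to $\iota(K_{1,m})$;

b) $\Delta\sD[m]-\sD[m]\otimes1-1\otimes\sD[m]\in\hbar\,U\hot U$;

c) $\langle\sD[m],U\rangle\subset\hbar^{-1}R$, and $\eta=\langle\sD[m],\sD[m]\rangle$ is independent of $m$ and has valuation $-3$;

d) $p^{(0)}_l\sD[m]=\sD[m+l]$, and $p^{(i)}_l\sD[m]-\delta_i\sD[m+l]\in U$ for $i\in I$.
\end{prop}

We now set
$$
\eta_*=-\eta,\qquad \sd[m]=\sD[m]+e_*[m],
$$
and let $\wU\subset\bA$ be the $R$-algebra generated by $U$ and the $\sd[m]$.

\begin{thm}\label{thm:pbw}
There are $\kappa,\nu\in\CC$ for which the following holds.

1) $\wU$ is a free $R$-module and a braided subbialgebra of $\bA$, and $\wU/\hbar\wU$ is isomorphic to $U\wN_+$.

2) There is a family $(x_b)$ in $\wU$, lifting a basis of $\wN_+$, on which $\hbar\langle\,,\rangle$ reduces to $B$. If $x^M$ are the ordered monomials in the $x_b$, of length $|M|$, and $a_M\in\kk$, then
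$$
\min_{y\in\wU}\ \val\Big\langle\sum a_Mx^M,y\Big\rangle=\min_M\,(\val a_M-|M|).
$$

Moreover, $(\beta_1,\beta_2)\mapsto(\kappa,\nu)$ is an affine bijection of $\CC^2$.
\end{thm}

\subsection{Quantum toroidal algebras}

It was suggested in \cite{En} that the missing derivations should come from the center of $U$. This center is trivial (Rem.\ \ref{rem:center}), but the suggestion is correct to second order.

\begin{thm}\label{thm:center}
For $\g=(k,l)$ with $k>0$, there are elements $\sD_\g\in\bU$ such that:

1) $\hbar^2\sD_\g\in U$, and it reduces to a nonzero multiple of $K_\g$;

2) $[\sD_\g,U]\subset U$, and the induced derivation of $U/\hbar U=U\T_+$ is a nonzero multiple of $\ad D_\g$ plus an inner derivation;

3) the $R$-algebra $U^\vee$ generated by $U$ and the $\sD_\g$ satisfies $U^\vee/\hbar U^\vee=U(\wN_+/Z_+)$.
\end{thm}

So $\bU$ has two classical limits. One contains the center $Z_+$ and the other contains the Hamiltonian vector fields. They are the nilpotent halves of the ``intermediate'' Manin triple of \cite{En}.

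\subsection{}

Thm.\ \ref{thm:center} explains the need for a second algebra. Inside $\bU$ one has $K=\hbar^2D$, so $K$ and $D$ cannot be independent there. The elliptic Hall algebra supplies a second copy of the Hamiltonian vector fields. We keep the diagonal copy as $D$, and $\hbar^2$ times the first copy as $K$. Both the pairing and the braiding then acquire poles in $\hbar$, which cancel when $\eta_*=-\eta$ and $\sigma_3=-C\hbar^3+O(\hbar^5)$.

The closest earlier result is due to Chen, Jing, Kong and Tan \cite{CJKT}. They deform the extended cores of the maximal nullity two algebras, which in our case means $\T\oplus\CC\partial_1\oplus\CC\partial_2$; the $D_\g$ are absent. Flatness of simply laced affine Yangians is proved in \cite{GRW,YZ}. Negu\c t \cite{Ne3} proves that the toroidal pairing is nondegenerate for generic $q$; we do not use this. In type $A$, quantum toroidal $\mathfrak{gl}_1$ is known to occur inside a completion of quantum toroidal $\mathfrak{gl}_n$ (\cite{FJMM}), and classical limits related to quantum tori are computed in \cite{Ts}. The theorem of \cite{EK} does not apply directly to $\wB_+$, because its cobracket cannot be composed with its bracket.

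From \cite{En} we take the method: realize the algebra inside a shuffle algebra, and determine its classical limit by Lie bialgebra duality. Obtaining derivations from almost central elements is an idea of Hayashi \cite{Ha}. The order $\hbar^2$ recalls Drinfeld's action of the Yangian on $\bg\oplus\CC$ (\cite{Dr}), and the two-loop anomaly of \cite{CWY}. The cycle criterion in Lemma \ref{lem:F} follows \cite{Ne2}, and in type $A$ the function used there is of the kind studied in \cite{FT}.

Sect.\ \ref{s:lattices} contains general lemmas. Prop.\ \ref{prop:D} is proved in sect.\ \ref{s:delta}, Thms.\ \ref{thm:pbw} and \ref{thm:center} in sects.\ \ref{s:pbw} and \ref{s:limit}, and Thm.\ \ref{thm:main} in sect.\ \ref{s:double}.

\section{Lattices and their classical limits}\label{s:lattices}

\subsection{The cocycle identity}

Let $\A_+$ be a bigraded Lie algebra in positive degrees, with finite-dimensional components. Let $B$ be a nondegenerate graded symmetric form on it, and let $\varphi$ be the transpose of the bracket, so that $B(\varphi(x),y\otimes z)=B(x,[y,z])$. Here $\varphi$ takes values in the product of the homogeneous components of $\A_+\otimes\A_+$.

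Let $\A_0=\bigoplus_l\A_0[l]$ be an abelian Lie algebra with finite-dimensional components, acting on $\A_+$ by graded derivations. Suppose that it has a nondegenerate symmetric form pairing $\A_0[l]$ with $\A_0[-l]$, with canonical element $\Omega$. Suppose also that it has an isometric involution $\theta$ exchanging $\A_0[l]$ and $\A_0[-l]$, with $B(ax,y)=B(x,\theta(a)y)$.

On $\A=\theta\A_+\oplus\A_0\oplus\A_+$, extend the form by $(x,\theta y)=B(x,y)$. There is a unique antisymmetric bracket on $\A$ extending the given ones, for which $\theta$ is an anti-involution and the form is invariant. The next lemma is a form of double bosonization (\cite{Ma}).

\begin{lemma}\label{lem:double}
$\A$ is a Lie algebra if and only if, for $x,y\in\A_+$,
\begin{equation}\label{cocycle}
\varphi([x,y])=x\cdot\varphi(y)-y\cdot\varphi(x)+\Omega(y\otimes x-x\otimes y).
\end{equation}
\end{lemma}

\begin{proof}
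The Jacobi identity is the vanishing of the alternating form
\begin{equation}\label{four}
([a,b],[c,e])+([b,c],[a,e])+([c,a],[b,e]).
\end{equation}
If an argument lies in $\A_0$, this holds because $\A_0$ acts by commuting derivations. If three arguments lie in $\A_+$, or three in $\theta\A_+$, it is the Jacobi identity of $\A_+$. There remain the arguments $x,y,\theta z,\theta w$ with $x,y,z,w\in\A_+$, for which the condition reads
$$
B(\varphi[x,y],z\otimes w)=([x,\theta w],[y,\theta z])-([x,\theta z],[y,\theta w]).
$$
If $x$ has larger degree than $z$, then $[x,\theta z]=(1\otimes B(\cdot,z))\varphi(x)$. If the degrees are equal, then
\begin{equation}\label{omega}
([x,\theta z],[y,\theta w])=B(\Omega(x\otimes y),z\otimes w).
\end{equation}
Substituting these expressions and their symmetric versions gives (\ref{cocycle}) paired with $z\otimes w$.
\end{proof}

Let $\wT^\circ$ be obtained from $\wT$ by deleting $\partial_2$ and setting $c_2=0$. It is of the above form, so (\ref{cocycle}) holds in $\wN_+$. The derivations $p^{(i)}_l:e_j[m]\mapsto\delta_{ij}e_j[m+l]$ of $\T_+$ are
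$$
p^{(0)}_l=-l^{-1}\ad D_{0,l},\qquad p^{(i)}_l=\ad(\varpi_i^\vee t^{(0,l)})+\delta_ip^{(0)}_l\quad(i\neq0),
$$
where $\varpi_i^\vee$ are the fundamental coweights of $\bg$. In particular
\begin{equation}\label{pK}
p^{(i)}_lK_{1,m}=\delta_iK_{1,m+l}.
\end{equation}
On $\T_+\otimes\T_+$ we have $\Omega=r_0+\sum_{l\neq0}\sum_{i,j\in I}d_{ij}p^{(i)}_l\otimes p^{(j)}_{-l}$, as one checks on generators.

\subsection{Admissible lattices}

Let $A$ be a bigraded $R$-subalgebra of $\bA$ containing $U$. Let $P=P(A)$ be the set of $x\in A$ of positive degree such that
$$
\Delta x-x\otimes1-1\otimes x\in\hbar A\hot A,\qquad\langle x,A\rangle\subset\hbar^{-1}R .
$$
Call $A$ \emph{admissible} if it is generated by $P$, if $P$ contains the $e_i[m]$ for $i\in I$, and if each $r_l$ preserves $A\otimes A$. For example, $U$ is admissible.

If $A$ is admissible, then $\Delta A\subset A\hot A$, and $\bar A=A/\hbar A$ is a cocommutative bialgebra. On $\bar A$ put $\varphi=(\Delta-\Delta^{op})/\hbar\bmod\hbar$. For $x\in P$, let $\lambda_x$ be the linear form $\hbar\langle x,\cdot\rangle\bmod\hbar$ on $\bar A$. For $x,y\in P$ put $B(x,y)=\lambda_x(\bar y)$; this is symmetric.

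The form $B$ of $\wN_+$ identifies the graded dual of $\T_+$ with $\wN_+/Z_+$. We define $\Phi:P\to\wN_+/Z_+$ by $B(\Phi(x),u)=\lambda_x(\iota u)$ for $u\in\T_+$.

\begin{lemma}\label{lem:P}
$P$ is a Lie algebra, and $\lambda_{[x,y]}=(\lambda_x\otimes\lambda_y)\circ\varphi$. Identity (\ref{cocycle}) holds on the image of $P$ in $\bar A$, with $\Omega=\sum_{l\in\ZZ}r_l$. The map $\Phi$ is a Lie morphism and sends $e_i[m]$ to $e_i[m]$.
\end{lemma}

\begin{proof}
Write $\Delta x=x\otimes1+1\otimes x+\hbar\xi_x$ for $x\in P$. Modulo $\hbar^2$, the difference $\Delta[x,y]-[x,y]\otimes1-1\otimes[x,y]$ equals
$$
(\cR-1)(y\otimes x-x\otimes y)+\hbar(x\cdot\xi_y-y\cdot\xi_x).
$$
This is divisible by $\hbar$, and its antisymmetrization gives (\ref{cocycle}). For $a\in A$ we have $\langle[x,y],a\rangle=\langle x\otimes y,\Delta a-\Delta^{op}a\rangle\in\hbar^{-1}R$. This proves the first sentence.

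The maps $\varphi$ of $\T_+$ and of $\bar A$ vanish on the $e_i[m]$, and satisfy (\ref{cocycle}) with the same operator $\Omega$. So $\iota$ intertwines them. Hence
$$
B(\Phi[x,y],u)=B(\Phi x\otimes\Phi y,\varphi(u))=B([\Phi x,\Phi y],u).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:gram}
Let $\cB\subset P$ be an ordered set of homogeneous elements, finitely many in each bidegree, whose Gram matrix for $B$ is nondegenerate. Let $x^M$ be the ordered monomials in $\cB$.

1) The $x^M$ are linearly independent in $\bar A$.

2) For a finite sum $x=\sum a_Mx^M$ with $a_M\in\kk$,
$$
\min_{y\in A}\val\langle x,y\rangle=\min_M\val\langle x,x^M\rangle=\min_M(\val a_M-|M|).
$$

3) Suppose that $\cB$ is ordered by increasing loop degree. For any $y\in\bA$, there is a finite sum $x$ as in 2) such that $\langle y-x,x^M\rangle\in R$ for all $M$.
\end{lemma}

\begin{proof}
Let $x^M=x_1\cdots x_s$ and $a\in A$. Then $\hbar^s\langle x^M,a\rangle$ lies in $R$, and reduces to $(\lambda_{x_1}\otimes\dots\otimes\lambda_{x_s})\Delta^{(s)}\bar a$. For $a=x'_1\cdots x'_{s'}$ with $x'_b\in P$, this is zero if $s'<s$, and is the permanent of $(B(x_a,x'_b))$ if $s'=s$.

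So the matrix $G_{MM'}=\hbar^{|M|}\langle x^M,x^{M'}\rangle$ has entries in $R$, and modulo $\hbar$ it is block triangular for the length. Its diagonal blocks are symmetric powers of the Gram matrix, hence direct sums of finite invertible matrices. To get 1), apply the above linear forms to a relation, with $s$ the largest length occurring in it. Part 2) says that $G$ is injective modulo $\hbar$ on finitely supported vectors.

For 3), fix the bidegree of $y$. The loop degree of the first factor of $\Delta y$ is bounded below. So $\langle y,x^M\rangle\neq0$ bounds below the loop degrees of all the factors of $x^M$, which leaves finitely many $M$. In particular $G$ has finite rows. It therefore acts on finitely supported vectors, and it is invertible on them modulo any power of $\hbar$.
\end{proof}

\section{The degree $\delta$ (proof of Prop.\ \ref{prop:D})}\label{s:delta}

\subsection{The dual lattice}

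Call \emph{Lie element} a $\CC$-linear combination of iterated commutators of the $e_i[m]$, $i\in I$. Choose a set $\cJ$ of homogeneous Lie elements, containing the $e_i[m]$, which lifts a basis of $\T_+\cap\bigoplus_\g\bg t^\g$. Order it by loop degree. Choose also Lie elements $\hat K_\g$ lifting the $K_\g\in Z_+$. By Lemma \ref{lem:P}, the Gram matrix of $\cJ$ is nondegenerate, and the $\hat K_\g$ are $B$-orthogonal to all Lie elements. Since $\iota$ is onto,
\begin{equation}\label{span}
\text{for every $s$, the ordered monomials in $\cJ\cup\{\hat K_\g\}$ span $U/\hbar^sU$.}
\end{equation}
In this section $x^M$ denotes a monomial in $\cJ$. Note that $\langle U[\al],U\rangle\subset\hbar^{-|\al|}R$, so the error terms in (\ref{span}) can be neglected in pairings when $s$ is large.

For $\al>0$ put $V[\al]=\{x\in\bU[\al]\mid\langle x,U\rangle\subset\hbar^{-1}R\}$. An element of $\bU[\al]$ is a symmetric Laurent polynomial divided by $\prod(z_a-z_b)$, the product being over the pairs of variables whose colors are distinct and adjacent. By (\ref{pairing}), it lies in $V[\al]$ if and only if this numerator has coefficients in $\hbar^{|\al|-1}R$. This has three consequences.

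(i) $V[\al]$ is finitely generated over the noetherian ring of symmetric Laurent polynomials with coefficients in $R$. As $U[\al]$ is a module over this ring, $\hbar^sV[\al]\subset U$ for some $s$.

(ii) By (\ref{coprod}), $\Delta x-x\otimes1-1\otimes x\in\hbar V\hot V$ for $x\in V$.

(iii) Let $\omega$ be the substitution $\hbar\mapsto-\hbar$. It exchanges $\zeta_{ij}(z,w)$ and $\zeta_{ji}(w,z)$, so it reverses products. It preserves $U$ and $V$, and multiplies Lie elements of degree $\al$ by $(-1)^{|\al|-1}$. For $x\in V[\al]$ we have $\omega x\equiv(-1)^{|\al|-1}x$ modulo $\hbar V$.

\begin{lemma}\label{lem:small}
If $0<\al<\delta$, every element of $V[\al]$ is a sum $\sum a_Mx^M+u$ with $\val a_M\geq|M|-1$ and $u\in\hbar^{|\al|}U$. In particular $V[\al]\subset U$, and $V[\al]$ reduces into $\iota(\T_+)$.
\end{lemma}

\begin{proof}
No $\hat K_\g$ occurs in degree $\al$. So (\ref{span}) gives such an expression with $a_M\in\kk$, and Lemma \ref{lem:gram}, 2) gives the bound.
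\end{proof}

Put $N=|\delta|$.

\begin{lemma}\label{lem:F}
$V[\delta]$ is not contained in $U$.
\end{lemma}

\begin{proof}
Let $d=d_{00}/2$ and $f_i=2d/d_{ii}$. Then $f_i=1$ for long roots, $f_i=d$ for short roots, and $f_i$ divides $\delta_i$. (In the simply laced case we regard all roots as long.) Divide the $\delta_i$ variables of color $i$ into $f_i$ layers of equal size, with heights $f_i-1,f_i-3,\dots,1-f_i$. Let $y_a$ be the height of $z_a$, and let $d_{ab}$ be the value of $d_{ij}$ on the colors of $z_a,z_b$.

Call $a\neq b$ \emph{linked} if $d_{ab}\neq0$, and then put $\pi_{ab}=q^{d_{ab}/2}z_a-q^{-d_{ab}/2}z_b$. Let $\cP$ be the set of linked ordered pairs with $d_{ab}>y_b-y_a$. These are the pairs of the same color with $y_a\geq y_b$, and the pairs of distinct adjacent short colors with $y_a>y_b$. Define
$$
F=\Sym\Big[\prod_{(a,b)\in\cP}\pi_{ab}\Big/\prod(z_a-z_b)\Big],
$$
with one factor in the denominator for each unordered linked pair not contained in a layer.

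We first show that $F\in\bU$. For a total order $\prec$ of the variables, let $\Pi_\prec$ be the product of the $\pi_{ab}$ over the linked pairs $(a,b)\notin\cP$ with $a\prec b$. Given a point of $(\bar\kk^\times)^N$, draw an arrow $a\to b$ if $(a,b)$ is linked, is not in $\cP$, and $z_b=q^{d_{ab}}z_a$. Along an arrow we have $d_{ab}\leq y_b-y_a$, and equality forces $d_{ab}=2$. A cycle would have $\sum d_{ab}=0=\sum(y_b-y_a)$, so there is none. Hence some $\Pi_\prec$ is nonzero at the given point.

By the Nullstellensatz, the $\Pi_\prec$ generate the unit ideal. So $\prod_\cP\pi_{ab}$ lies in the ideal generated by the products $\prod_{a\prec b}\pi_{ab}$ over linked pairs. It follows that $F$ is a sum of terms $\Sym[g\prod_{a\prec b}\zeta(z_a,z_b)]$ with $g$ a Laurent polynomial, and these lie in $\bU$. The numerator of $F$ has coefficients in $R$, so $\hbar^{N-1}F\in V[\delta]$.

At $\hbar=0$, this numerator is, up to sign, the symmetrization of a product of two kinds of factors. There is a factor $(z_a-z_b)^2$ for each pair in a layer, and a factor $z_a-z_b$ for each pair of $\cP$ with distinct colors. At a real point with distinct coordinates ordered by color, all the terms have the same sign. So $F|_{\hbar=0}\neq0$. It depends only on the differences $z_a-z_b$, and it is homogeneous of degree
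$$
\sum_i\Big(\frac{\delta_i^2}{f_i}-\delta_i\Big)-\sum_{i<j}\frac{|d_{ij}|}{d}\,\delta_i\delta_j=\frac{(\delta,\delta)}{2d}-N=-N.
$$
Consider the valuation given by the order along the ideal generated by $\hbar$ and all the $z_a-z_b$. Each $\zeta_{ij}$ has order $0$, so the elements of $U$ have order $\geq0$. But $\hbar^{N-1}F$ has order $\leq-1$.
\end{proof}

\subsection{Construction of $\sD[m]$}

Let $T$ be the automorphism of $\bA$ which raises by $1$ the loop index of $e_0[m]$ and $e_*[m]$, and fixes the other generators. It preserves $U$, $V$, $\Delta$ and the pairing, and commutes with the $p^{(i)}_l$. On $\T_+$ it induces the shear $(k,l)\mapsto(k,l+k)$. On $\bU[\delta]$ it is multiplication by the only variable $z_0$ of color $0$.

Put $V_0=V[\delta,0]$ and $\hat K=\hat K_{1,0}$. By Lemma \ref{lem:F}, $V_0\not\subset U$. Let $Y\subset V_0\cap U$ be the $R$-span of the $\hbar^{|M|-1}x^M$ of bidegree $(\delta,0)$. For $x\in V_0$ put $\psi(x)=\hbar\langle x,\hat K\rangle\bmod\hbar$. We claim that
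$$
\operatorname{Ker}\psi=Y+\hbar V_0 .
$$
Indeed, $\psi$ vanishes on $Y$, since $\langle x^M,\hat K\rangle\in\hbar^{-1}R$ for all $M$ and $B(\cJ,\hat K)=0$. Conversely, let $\psi(x)=0$. By Lemma \ref{lem:gram}, 3) and 2), there is $y\in Y$ with $\langle x-y,x^M\rangle\in R$ for all $M$. Also $\langle x-y,\hat K\rangle\in R$. By (\ref{span}), $x-y\in\hbar V_0$.

If $\psi$ were zero, we would get $V_0=Y+\hbar^sV_0$ for all $s$, and so $V_0\subset U$ by (i). We may therefore choose $\sD\in V_0$ with
\begin{equation}\label{psi}
\psi(\sD)=-1=B(D_{1,0},K_{1,0}).
\end{equation}
By (iii) we may assume that $\omega\sD=(-1)^{N-1}\sD$. Using (i) again, we find $V_0\subset R\sD+U$, so $\sD\notin U$. Let $v\geq1$ be minimal such that $\sK=\hbar^v\sD$ lies in $U$. Put $\sD[m]=T^m\sD$ and $\sK[m]=T^m\sK$. Part b) of Prop.\ \ref{prop:D} follows from (ii) and Lemma \ref{lem:small}.

By (\ref{span}) and Lemma \ref{lem:gram}, 2), any element of $V_0\cap U$ lies in $Y+R\hat K+\hbar U$, so it reduces into $\iota(\T_+)$. Since $\sK\in\hbar V_0$, its class is killed by the $\lambda_x$ with $x\in\cJ$. This class is nonzero by minimality of $v$. Hence
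$$
\sK\equiv a\hat K\bmod\hbar U,\qquad a\in\CC^\times .
$$
Applying $\omega$ shows that $v$ is even. We also get $\hbar\langle\sD,\sK\rangle\equiv-a$ modulo $\hbar$, so $\langle\sD[m],\sD[m]\rangle=\langle\sD,\sD\rangle$ has valuation $-v-1$.

Since $p^{(i)}_l$ preserves $V$, there are $\chi_i(l)\in R/\hbar^vR$ with
$$
p^{(i)}_l\sD[m]\equiv\chi_i(l)\sD[m+l]\bmod U .
$$
Multiplying by $\hbar^v$ and using (\ref{pK}) gives $\chi_i(l)\equiv\delta_i$ modulo $\hbar$. As $\chi_i(l)$ is fixed by $\omega$, this congruence holds modulo $\hbar^2$. All the remaining statements of Prop.\ \ref{prop:D} now follow from the next lemma.

\begin{lemma}
$v=2$.
\end{lemma}

\begin{proof}
Suppose that $v\geq4$, and fix $i\in I$. By (\ref{span}), for $s$ large there is a finite expression
$$
\sK[0]e_i[0]=\sum_ma_m\,e_i[m]\sK[-m]+\sum_Ma_Mx^M+\hbar^su,
$$
with $a_m,a_M\in R$ and $u\in U$. The products $\sK[0]e_i[0]$ and $e_i[m]\sK[-m]$ pair with $U$ into $\hbar^{v-2}R$. So $\val a_M\geq v-2+|M|$ by Lemma \ref{lem:gram}, 2). It follows that each $a_Mx^M$ is primitive modulo $\hbar^v$; for $|M|=1$ we use that $x^M\in P(U)$. By b), each $\sK[m]$ is also primitive modulo $\hbar^v$.

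Taking the component of $\Delta$ of degree $(\al_i,\delta)$, we obtain
$$
\cR(e_i[0]\otimes\sK[0])\equiv\sum_ma_m\,e_i[m]\otimes\sK[-m]\mod\hbar^4 .
$$
Put $\mu_i(l)=\sum_{j\in I}b_{ij}(l)\chi_j(-l)$. It is divisible by $\hbar^2$, because $b_{ij}\equiv d_{ij}$ and $\chi_j\equiv\delta_j$ modulo $\hbar^2$. So the left side is congruent to
$$
e_i[0]\otimes\sK[0]+\hbar\sum_{l>0}\mu_i(l)\,e_i[l]\otimes\sK[-l].
$$
The right side is a finite sum, and $\sK[-l]\notin\hbar U$. Hence $\mu_i(l)\equiv0$ modulo $\hbar^3$ for large $l$, and this holds for every $i$. But
$$
\sum_i\delta_i\mu_i(l)\equiv\sum_{i,j\in I}\delta_i\delta_jb_{ij}(l)\equiv C\hbar^2l^2\mod\hbar^4,
$$
and $C\neq0$. This is a contradiction.
\end{proof}

\section{The PBW basis (first part of the proof of Thm.\ \ref{thm:pbw})}\label{s:pbw}

\subsection{Cancellation of poles}

Newton's identities give $\sum\epsilon_a^3=3\sigma_3$ and $\sum\epsilon_a^5=-5\sigma_2\sigma_3$. Therefore
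\begin{equation}\label{bstar}
b_{**}(l)=-C\hbar^2l^2+\hbar^4(\beta_1l^2+\beta_2l^4)+O(\hbar^5).
\end{equation}
For $l\neq0$, let $\pp_l$ be the free $R$-module with basis
$$
\bar p^{(i)}_l=p^{(i)}_l-\delta_ip^{(0)}_l\ \ (1\leq i\leq n),\qquad\mathsf p_l=p^{(0)}_l+p^{(*)}_l,\qquad\mathsf k_l=\hbar^2p^{(0)}_l .
$$

\begin{lemma}\label{lem:adm}
The derivations in $\pp_l$ preserve $\wU$. The tensor $r_l$ lies in $\pp_l\otimes\pp_{-l}$ and is nondegenerate modulo $\hbar$. The algebra $\wU$ is admissible, and $\sd[m]\in P(\wU)$.
\end{lemma}

\begin{proof}
By Prop.\ \ref{prop:D}, a) and d), $\bar p^{(i)}_l\sd[m]$ and $\mathsf k_l\sd[m]$ lie in $U$, while $\mathsf p_l\sd[m]=\sd[m+l]$. This gives the first statement.

Put $b_i=\sum_{j\in I}b_{ij}\delta_j$ and $b=\sum_{i,j\in I}\delta_i\delta_jb_{ij}$. Omitting the index $l$, we have
\begin{align*}
r={}&\sum_{i,j=1}^nb_{ij}\,\bar p^{(i)}\otimes\bar p^{(j)}+\sum_{i=1}^n\frac{b_i}{\hbar^2}\,(\bar p^{(i)}\otimes\mathsf k+\mathsf k\otimes\bar p^{(i)})\\
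&+\frac{b+b_{**}}{\hbar^4}\,\mathsf k\otimes\mathsf k-\frac{b_{**}}{\hbar^2}\,(\mathsf p\otimes\mathsf k+\mathsf k\otimes\mathsf p)+b_{**}\,\mathsf p\otimes\mathsf p .
\end{align*}
Here $b_i=O(\hbar^2)$ and $b=C\hbar^2l^2+O(\hbar^4)$. By (\ref{bstar}), all the coefficients lie in $R$. Modulo $\hbar$, the determinant is $-C^2l^4\det(d_{ij})_{1\leq i,j\leq n}\neq0$.

Finally, $\wU[\al_i]=U[\al_i]$ and $\wU[\delta]=U[\delta]+\sum_mR\,\sd[m]$. Since $\langle\sd[m],\sd[m]\rangle=\eta+\eta_*=0$, Prop.\ \ref{prop:D}, b) and c) show that the generators of $\wU$ lie in $P(\wU)$.
\end{proof}

\subsection{The basis}

We use the following description of $\bE$ (\cite{BS,SV}; see \cite[sects.\ 2, 3]{Ne1}). There are elements $u_\g\in\bE$, $\g\in\ZZ_{>0}\times\ZZ$, with $u_{1,m}=e_*[m]$, whose monomials ordered by slope form a basis. Collinear $u_\g$ commute. Suppose that $\g',\g''$ are primitive and not collinear, and that the triangle $0,\g',\g'+\g''$ has no interior lattice point. Then $[u_{\g'},u_{\g''}]$ is a nonzero multiple of $u_{\g'+\g''}$, plus a polynomial in the $u_\g$ with $\g$ shorter than $\g'+\g''$ and collinear to it.

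Every $\g=(k,l)$ with $k\geq2$ has such a decomposition $\g'+\g''$. Indeed, let $\g_0=(k_0,l_0)$ be the primitive vector on its ray, and take $\g'=(k',l')$ with $\g'\wedge\g_0=1$ and $1\leq k'\leq k_0$. Fix these decompositions and put
$$
\sd_{1,m}=\sd[m],\qquad\sd_\g=[\sd_{\g'},\sd_{\g''}].
$$
As $\bU$ and $\bE$ commute, $\sd_\g=\sD_\g+v_\g$ with $\sD_\g\in\bU$ and $v_\g\in\bE$. By the above, the monomials in the $v_\g$ ordered by slope span $\bE$.

Let $\cB=\cJ\cup\{\hat K_\g\}\cup\{\sd_\g\}\subset P(\wU)$, with the $\sd_\g$ placed last and ordered by slope.

\begin{prop}\label{prop:basis}
The Gram matrix of $\cB$ is nondegenerate, and the ordered monomials in $\cB$ form a basis of $\wU/\hbar\wU$.
\end{prop}

\begin{proof}
By (\ref{psi}), $\Phi(\sd[m])\equiv D_{1,m}$ modulo $\T_+$. Since $\Phi$ is a Lie morphism and $\g'\wedge\g''\ne0$, the element $\Phi(\sd_\g)$ is a nonzero multiple of $D_\g$ modulo $\T_+$. Thus $B(\sd_\g,\hat K_\g)\neq0$. As $\hat K_\g$ is orthogonal to all other elements of $\cB$, the Gram matrix is nondegenerate. By Lemma \ref{lem:gram}, 1), the monomials are independent modulo $\hbar$.

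A monomial in the $\sd_\g$ is the corresponding monomial in the $v_\g$, plus terms with fewer variables of color $*$. So the ordered monomials in the $\sd_\g$ span $\bA$ as a left $\bU$-module. Combining this with (\ref{span}), we can write any $x\in\wU$ as $\sum a_Mx^M+\hbar y$, where the $x^M$ are ordered monomials in $\cB$, $a_M\in\kk$ and $y\in\wU$. Independence modulo $\hbar$ forces all the $a_M$ to lie in $R$.
\end{proof}

Each $\wU[\al]$ is contained in a free $R$-module of rational functions, so it is free. The elements of $\cB$ are primitive modulo $\hbar$. By Prop.\ \ref{prop:basis}, their span $\A_+$ is the Lie algebra of all primitive elements of $\wU/\hbar\wU$, and
$$
\wU/\hbar\wU=U\A_+ .
$$
This Lie algebra contains $\T_+$, and is generated by $\T_+$ and the classes of the $\sd[m]$. In particular $U/\hbar U=U\T_+$, and it injects into $\wU/\hbar\wU$. The valuation formula of Thm.\ \ref{thm:pbw}, 2) is Lemma \ref{lem:gram}, 2). It remains to identify $\A_+$ and its form.

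\section{The classical limit (proofs of Thms.\ \ref{thm:pbw} and \ref{thm:center})}\label{s:limit}

\subsection{The double of $\A_+$}

By (ii) and Lemma \ref{lem:small}, $\varphi(\sd[m])$ has its components in $\T_+\otimes\T_+$. By Lemma \ref{lem:P}, $\varphi$ then maps $\A_+$ to its completed tensor square, is the transpose of the bracket, and satisfies (\ref{cocycle}).

For $l\neq0$ put $\A_0[l]=\pp_l/\hbar\pp_l$ and $\theta p_l^{(i)}=p_{-l}^{(i)}$. Give these spaces the form whose canonical element is $\sum_{l\ne0}r_l$ (Lemma \ref{lem:adm}). Let $\A_0[0]=\bh\oplus\CC c_1\oplus\CC\partial_1$, acting through the degree. Lemma \ref{lem:double} gives a Lie algebra $\A$ with a nondegenerate invariant form.

Put $f_i[m]=\theta e_i[-m]$. By invariance, $[e_i[m],f_j[m']]=\delta_{ij}h_i[m+m']$, where the $h_i[l]$, $i\in I$, are linearly independent elements of $\A_0[l]$. By (\ref{omega}), $[h_i[l],e_j[m]]=d_{ij}e_j[m+l]$. Together with the relations of $\T_+$ and their images by $\theta$, these are the defining relations of $\T^\circ=\T/\CC c_2$ (\cite{MRY}). So $\T^\circ$ embeds in $\A$, compatibly with $\theta$ and with the forms. In the bidegree $(k\delta,l)\neq0$ it has codimension one, and in all other nonzero bidegrees it fills $\A$.

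For $\g=(k,l)\neq0$, there is therefore a unique $D_\g\in\A[k\delta,l]$ with
$$
(D_\g,\bh t^{-\g})=0,\quad(D_\g,K_{-\g})=1,\quad\theta D_\g=-D_{-\g},\quad(D_\g,D_{-\g})=0 .
$$
Let $x,y$ be opposite root vectors of $\bg$, and let $\g+a+b=0$. Then
$$
([D_\g,xt^a],yt^b)=(D_\g,[xt^a,yt^b])=(\g\wedge a)(x,y).
$$
The elements $xt^a$ generate $\T^\circ$, so $D_\g$ acts on $\T^\circ$ as it does in $\wT^\circ$. Invariance then gives
$$
[D_a,D_b]=(a\wedge b)D_{a+b}+\tau(a,b)K_{a+b},\qquad\tau(a,b)=([D_a,D_b],D_{-a-b}).
$$
The function $\tau$ is alternating in the triple $(a,b,-a-b)$. Using $\theta$ and $T$, we see that it is invariant under $\g\mapsto-\g$ and under the shear.

\begin{lemma}\label{lem:tau}
$\tau((1,m),(0,l))=\kappa l+\nu l^3$ for some $\kappa,\nu\in\CC$.
\end{lemma}

\begin{proof}
By the above symmetries, the left side is an odd function $\tau(l)$ of $l$ alone. For the same reason $\tau((1,m),(-1,-m'))=\tau(m-m')$, and $\tau((1,m),(1,m'))$ is a function $\rho(m'-m)$. Put $\Theta(l)=2l\tau(l)$.

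Apply (\ref{four}) to $D_{1,0}$, $D_{1,x+y}$, $D_{-1,-y}$, $D_{-1,-x}$, for $x,y\in\ZZ$. We get
$$
\Theta(x)-\Theta(y)=(x+y)\rho(x-y)+(x-y)\rho(x+y).
$$
Take $(x,y)=(j+2,j-1)$, and subtract three times the case $(x,y)=(j+1,j)$:
$$
\Theta(j+2)-3\Theta(j+1)+3\Theta(j)-\Theta(j-1)=(2j+1)(\rho(3)-3\rho(1)).
$$
So $\Theta$ is a polynomial of degree at most $4$. It is even and vanishes at $0$.
\end{proof}

Take these values of $\kappa,\nu$ in the definition of $\wT$. The evident linear isomorphism between $\A$ and $\wT^\circ$ preserves the forms. By Lemma \ref{lem:tau}, it preserves all brackets whose arguments and value have degrees between $-\delta$ and $\delta$. So $B$, $\varphi$ and the action of $\A_0$ agree on $\A_+$ and $\wN_+$ in degrees $\leq\delta$.

Both $\A_+$ and $\wN_+$ are quotients of the free Lie algebra on the $e_i[m]$ and $D_{1,m}$. By induction on the degree, the pull-back of $B$ to this free algebra is determined by the data in degrees $\leq\delta$, through (\ref{cocycle}) and $B(x,[y,z])=B(\varphi(x),y\otimes z)$. The two pull-backs therefore coincide, and both algebras are the quotient by their common radical. Hence $\A_+\simeq\wN_+$, compatibly with $B$ and with the action of $\A_0$, and $\A\simeq\wT^\circ$. This proves parts 1) and 2) of Thm.\ \ref{thm:pbw}.

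\subsection{Dependence on the parameters}

The element $D_{1,m}$ is the class of $x[m]=\sd[m]+u[m]$, for some Lie element $u[m]$. This element is determined by the form $B$ in degree $\delta$, which does not involve $\sigma_2,\sigma_3$. By (\ref{omega}),
$$
-\Theta(l)=([D_{1,0},D_{-1,-l}],[D_{1,l},D_{-1,0}])\equiv\hbar^2\big\langle r_l(x[0]\otimes x[l]),x[l]\otimes x[0]\big\rangle\bmod\hbar .
$$
On the right, the only term which depends on $\sigma_2,\sigma_3$ is $\hbar^2\eta^2b_{**}(l)$. Now $\val\eta=-3$. By (\ref{bstar}), $2\kappa l^2+2\nu l^4$ is therefore a fixed function of $l$ plus a fixed nonzero multiple of $\beta_1l^2+\beta_2l^4$. This ends the proof of Thm.\ \ref{thm:pbw}. \hfill\qed

\subsection{Proof of Thm.\ \ref{thm:center}}

We have $\wU\cap\bU=U$, because $U/\hbar U$ injects into $\wU/\hbar\wU$. For $x\in U$, the element $[\sD_\g,x]=[\sd_\g,x]$ therefore lies in $U$. The class of $\sd_\g$ lies in $\CC^\times D_\g+\T_+$, so 2) follows.

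Part 1) for $k=1$ is Prop.\ \ref{prop:D}, a). The general case follows by induction from $\hbar^2\sD_\g=[\sd_{\g'},\hbar^2\sD_{\g''}]$.

The algebra $U^\vee$ is the image of $\wU$ by the projection $\bA\to\bU$ which kills the $e_*[m]$. By 1), $U^\vee/\hbar U^\vee$ is a quotient of $U(\wN_+/Z_+)$. For monomials $x^M$ in $\cJ\cup\{\hat K_\g\}$, the $R$-valued forms $\hbar^{|M|}\langle x^M,\cdot\rangle$ on $\wU$ factor through $U^\vee$. Since $B$ pairs $\T_+$ perfectly with $\wN_+/Z_+$, their reductions separate the elements of $U(\wN_+/Z_+)$, as in the proof of Lemma \ref{lem:gram}. This proves 3). \hfill\qed

\begin{remark}\label{rem:center}
The center of $\bU$ is $\kk$. Indeed, let $f\ne0$ be homogeneous and involve a variable of color $i$. Then $[f,e_i[m]]=\sum_az_a^mg_a$, summed over the variables of color $i$, where
$$
g_a=f(\dots\widehat{z_a}\dots)\Big(\prod_{b\ne a}\zeta(z_b,z_a)-\prod_{b\neq a}\zeta(z_a,z_b)\Big)\neq0 .
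$$
By Vandermonde's determinant, this sum cannot vanish for all $m$.
\end{remark}

\section{The Cartan part and the double (proof of Thm.\ \ref{thm:main})}\label{s:double}

By Thm.\ \ref{thm:pbw}, we may choose $\beta_1,\beta_2$ so as to obtain the given $\kappa,\nu$.

\subsection{The Borel algebra}

Put $\pp_-=\bigoplus_{l>0}\pp_{-l}$, and let $H'=S(\pp_-)\otimes\wU$ be the crossed product. Let $U_\hbar\wB_+=S(\HH)[[\hbar]]\otimes H'$ be the crossed product in which $\HH$ acts through the bigrading. It is torsion-free and separated, and by sect.\ \ref{s:limit} its reduction is $U\wB_+$.

Define $\Delta'$ on $H'$ by declaring $\pp_-$ primitive and setting
$$
\Delta'(x)=\exp\Big(-\hbar\sum_{l>0}r_l\Big)\cdot\Delta(x),\qquad x\in\wU .
$$
Here the first leg of $r_l\in\pp_l\otimes\pp_{-l}$ acts on the first factor as a derivation, and the second leg multiplies the second factor on the left. For a bidegree $\xi$, let $h_\xi\in\HH$ be the element dual to it. If $\Delta'(x)=\sum x_1\otimes x_2$, put
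$$
\Delta^\sharp(x)=\sum x_1\otimes q^{-h_{\deg x_1}}x_2,
$$
and declare $\HH$ primitive. This is the usual bosonization. In a product $\Delta^\sharp(x)\Delta^\sharp(y)$, moving the Cartan factors to the left produces exactly the operator $\cR$, so $\Delta^\sharp$ is multiplicative. It is coassociative because the $p^{(i)}_l$ are commuting coderivations.

Write $\sum_{l>0}r_l=\sum a_s\otimes a^s$. For homogeneous $x\in\wN_+$ and $a\in\pp_-/\hbar\pp_-$, the classical cobracket is
$$
\varphi^\sharp(x)=\varphi(x)-\sum a_s(x)\wedge a^s-\tfrac12\,x\wedge h_{\deg x},\qquad\varphi^\sharp(a)=-\tfrac12\,a\wedge h_{\deg a}.
$$
This is the transpose of the bracket of $\wB_+$ for the form of sect.\ \ref{s:manin}. So $U_\hbar\wB_+$ quantizes $\wB_+$.

\subsection{The double}

Extend the pairing by $\langle ax,a'y\rangle=\langle a,a'\rangle\langle x,y\rangle$, for $x,y\in\wU$ and $a,a'$ in the Cartan part. On the latter we take the Hopf pairing for which $\hbar\langle\,,\rangle$ is the inverse of the matrix of $r_l$ on $\pp_{-l}$, and is $2(\,,)$ on $\HH$. By Lemma \ref{lem:adm}, $\langle\pp_-,\pp_-\rangle\subset\hbar^{-1}R$.

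We use the Drinfeld double in the form of \cite[sect.\ 4.1]{Ne1}. It is generated by two copies $x\mapsto x^\pm$ of $U_\hbar\wB_+[\hbar^{-1}]$, the second with the opposite coproduct. We impose $h^-=-h^+$ for $h\in\HH$. For $x,y\in H'$, the cross relations are
\begin{equation}\label{cross}
\sum\langle y_2,x_1\rangle\,y_1^-x_2^+=\sum\langle x_2,y_1\rangle\,x_1^+y_2^-,
\end{equation}
where the indices now refer to $\Delta^\sharp$. The loop degrees of $x_1,y_1$ are bounded below, and those of $x_2,y_2$ are bounded above. So these sums are finite, and the usual construction gives a topological bialgebra over $\kk$ with a triangular decomposition, as in \cite{BS,Ne1,Ne2}. Put
$$
U_\hbar\wT=(U_\hbar\wB_+)^-(U_\hbar\wB_+)^+,\qquad U_\hbar\wB_-=(U_\hbar\wB_+)^- .
$$
We must check that $U_\hbar\wT$ is a subalgebra and compute its reduction.

Let $W$ be the subalgebra of $U_\hbar\wB_+$ generated by $\hbar P(\wU)$, $\hbar\pp_-$ and the power series in $\hbar\HH$. Let $W_+$ be its augmentation ideal. Then $W_+\subset\hbar U_\hbar\wB_+$, and $\langle W,H'\rangle\subset R$. Let $x$ be one of the generators $e_i[m]$, $\sd[m]$, or an element of $\pp_-$. The derivations in $\pp_l$ preserve $P(\wU)$. By this fact, (ii) and Lemma \ref{lem:small},
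$$
\Delta^\sharp x-x\otimes1-1\otimes x\in\hbar^{-1}W_+\hot W_+ .
$$

Insert this in (\ref{cross}), for two such elements $x,y$. The primitive parts contribute $y^-x^+$, $x^+y^-$, and the same scalar $\langle x,y\rangle$ on both sides. The terms with one nonprimitive part lie in $\hbar^{-1}W_+^\pm$, hence in $U_\hbar\wB_\pm$. The terms with two nonprimitive parts are $\hbar^{-2}\langle W_+,W_+\rangle$ times products of two elements of $W_+^\pm$. They are therefore $\hbar$ times products of elements of $U_\hbar\wB_\pm$.

Taking $x$ or $y$ in $\pp_-$, we see that the Cartan parts of the two copies generate a Heisenberg algebra over $R$, which can be moved across $\wU^\pm$. For the other generators, the correction terms have smaller height. Induction on the height then shows that $U_\hbar\wT$ is closed under multiplication.

Modulo $\hbar$, relation (\ref{cross}) becomes
$$
[x^+,y^-]=\big((B(y,\cdot)\otimes1)\varphi^\sharp(x)\big)^+-\big((B(x,\cdot)\otimes1)\varphi^\sharp(y)\big)^- .
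$$
This is the formula for $[x,-\theta y]$ in $\wT$. Thus $U_\hbar\wT/\hbar U_\hbar\wT$ has the same triangular decomposition as $U\wT$, and the same commutation rules between generators. It is therefore $U\wT$. Its coproduct and cobracket are the required ones on $\wB_\pm$, hence on all of $\wT$. \hfill\qed

\end{document}
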